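\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\title[A recurrence criterion for generalized reinforced walks]
{A recurrence criterion for generalized reinforced random walks on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the walk on $\Z$ which jumps to the right with probability $f(\alpha)$,
where $\alpha$ is the proportion of right jumps among its earlier departures from
the current site. Raimond and Schapira characterized recurrence when $f\ge 1/2$.
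We give a necessary and sufficient condition for recurrence which requires no sign
condition, allows any set of fixed points, and applies to every real-analytic $f$.
When no fixed point has slope one, it reduces either to Solomon's criterion or to a
threshold involving $f'(1/2)$, $f''(1/2)$ and the mean drift of one urn.
\end{abstract}

\maketitle

\noindent\textbf{A.M.S. classification:} 60K35, 60F20, 60J10.

\section{Introduction}

Let $f:[0,1]\to(0,1)$ be a smooth function, and give an initial weight to each
oriented edge of $\Z$. A walk $(X_n,n\ge0)$ moves between neighboring integers and
adds one to the weight of each oriented edge it uses. If $a_n$ denotes the weights
at time $n$ and $X_n=x$, then the next jump is to $x+1$ with probability
$$f\left(\frac{a_n(x,x+1)}{a_n(x,x-1)+a_n(x,x+1)}\right).$$
In the linear case $f(x)=x$ this is a random walk in random environment, and
Solomon's theorem \cite{So} tells whether it is recurrent. Bena\"im asked what
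happens for other functions.

This question was studied by Raimond and Schapira \cite{RS}. Each site carries a
generalized P\'olya urn in the sense of \cite{HLS}; let $\delta_\infty$ be the total
drift produced by such an urn. Adapting Zerner's martingale method \cite{Zer}, they
proved that when $f\ge1/2$ the walk is recurrent if, and only if,
$\E[\delta_\infty]\le1$. Without this sign condition they obtained sufficient
conditions for transience, for instance $|\E[\delta_\infty]|>1$ when $1/2$ is the
only fixed point and $f'(1/2)=0$. They left the converse open. Their results do not
apply when $1/2$ is the only fixed point and $f'(1/2)\ne0$, nor when $f$ has fixed
points on both sides of $1/2$. We know of no later work settling these cases.

Here we show that transience to the right is equivalent to the convergence of a
series defined from a single urn. This holds for all $C^3$ functions, apart from
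some which are very degenerate at $1/2$, and in particular for all real-analytic
functions. When all urns have the same initial state, the consequences include the
following, where $\alpha_\infty$ is the limiting proportion in one urn.
\begin{itemize}
\item Suppose that $f$ has a fixed point other than $1/2$, and none of slope one.
Then the walk is recurrent if, and only if,
$\E[\log(\alpha_\infty/(1-\alpha_\infty))]=0$.
\item The condition on slopes is needed. There is a polynomial $f$ and an initial
state for which $\alpha_\infty$ is uniform on $\{1/4,3/4\}$ and the walk is
transient.
\item Suppose that $1/2$ is the only fixed point, with slope $a<1$. We locate the
phase transition and decide the critical case. For $a=0$ the condition of \cite{RS}
is necessary. For $a<0$ and symmetric initial weights, the walk is recurrent if, and
only if, $|f''(1/2)|\le4|a|(1+|a|)$.
\end{itemize}

We use the Markov chain formed by the numbers of crossings of successive edges. It
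goes back to Harris and to Kesten, Kozlov and Spitzer \cite{KKS}. It was applied to
self-interacting walks, together with urns, by T\'oth \cite{To}, and to cookie walks
in \cite{BS,KZ}. Sharp criteria have since been obtained in this way for periodic
\cite{KOS}, Markovian \cite{KP} and finite-drift \cite{Le} cookie stacks, and for a
finite-state feedback rule \cite{PT}. In these four models the jump of the chain
from $n$ has fluctuations of order $\sqrt n$, and the general criterion
\cite[Theorem 1.3]{KOS} assumes concentration on this scale. This fails for urns
with several possible limits, or with $a\ge1/2$. We work instead on the logarithmic
scale, and build a Lyapunov function, in the manner of Lamperti \cite{La}, from the
root of the Cram\'er equation at each level. Level-dependent exponents of this kind
appear in \cite{DKW}. The main work is to control the variation of this root.

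Section 2 contains the definitions and the statements. Section 3 collects estimates
on a single urn. In Section 4 we reduce the problem to the survival of a Markov
chain and give a test for survival. Sections 5 and 6 apply this test, according to
whether or not $f$ has a fixed point other than $1/2$. Section 7 gives examples.

\section{Notation}

\subsection{The urn model}
Throughout, $f:[0,1]\to(0,1)$ is of class $C^3$. An urn with initial state
$w=(\alpha_0,l_0)\in[0,1]\times(0,\infty)$ starts with Red weight $r$ and Blue
weight $b$, where
$$r=\alpha_0l_0,\qquad b=(1-\alpha_0)l_0,\qquad\text{and we put}\quad d=r-b.$$
Let $\alpha_k$ be the proportion of Red weight after $k$ draws. The next draw is Red
with probability $f(\alpha_k)$ and Blue otherwise, and the weight of the color drawn
increases by one. As in \cite{RS}, set
$$\delta_n=\sum_{k=0}^n(2f(\alpha_k)-1).$$
Let $S_n$ be the number of Red draws before the $n$th Blue draw, with $S_0=0$. For
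$n\ge1$ and $\theta\in\R$ define
$$y_n=\log(1+n),\qquad \xi_n=\log\frac{1+S_n}{1+n},\qquad
\psi_n(\theta)=\E\left[\int_0^{\xi_n}e^{-\theta s}\,ds\right].$$
The variable $S_n$ has an exponential tail, so $\psi_n$ is finite and smooth, and
\begin{equation}\label{psi'}
-\psi_n'(\theta)=\E\left[\int_0^{\xi_n}se^{-\theta s}\,ds\right]
\ge\frac12\E\left[\xi_n^2e^{-|\theta\xi_n|}\right]>0.
\end{equation}
Since $\xi_n$ takes both signs, $\psi_n$ has a unique zero $\theta_n$. Equivalently,
$\theta_n$ is the nonzero solution of $\E[e^{-\theta\xi_n}]=1$ if $\E[\xi_n]\ne0$,
and $\theta_n=0$ otherwise. Our criterion involves the series
$$\Sigma(f,w)=\sum_{n\ge1}\frac1n\exp\left(-\sum_{k=1}^n\frac{\theta_k}{k}\right).$$

\subsection{Generalized reinforced random walks}
Place independent urns at the sites $x\in\Z$, with initial states $w^x$. The walk
starts from $0$. At its $k$th visit to $x$ it jumps to the right if the $k$th draw of
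the urn at $x$ is Red, and to the left otherwise. It is \emph{recurrent} if it visits
all sites infinitely often, and \emph{transient} if it tends to $+\infty$ or
$-\infty$. We use the same two assumptions on initial states as \cite{RS}.

\begin{Hypo}\label{H+}
There is $w^+$ such that $w^x=w^+$ for all $x\ge1$.
\end{Hypo}
\begin{Hypo}\label{H+-}
In addition, there is $w^-$ such that $w^x=w^-$ for all $x\le-1$.
\end{Hypo}

Exchanging the colors replaces $f$ by $\check f(x)=1-f(1-x)$ and $w=(\alpha_0,l_0)$
by $\check w=(1-\alpha_0,l_0)$. We write $\Sigma^+=\Sigma(f,w^+)$ and
$\Sigma^-=\Sigma(\check f,\check w^-)$.

\subsection{Hypothesis on $f$}
Fixed points need not be isolated. We assume only the following.

\begin{Hypo}\label{Hf}
If $1/2$ is the only fixed point of $f$, then for some $c_0>0$ and some odd integer
$k\ge1$,
$$f(x)-x=-c_0(x-1/2)^k+O(|x-1/2|^{k+1}).$$
\end{Hypo}

If $1/2$ is the only fixed point, then $f(x)-x$ passes there from positive to
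negative values. So the hypothesis holds whenever $f'(1/2)\ne1$, with $k=1$, and it
holds for every real-analytic $f$. It also holds under the assumptions of each of
the main results of \cite{RS}. We do not treat the functions for which it fails.
In the class $C^\infty$ these are the functions whose only fixed point is $1/2$ and
which are tangent there to the identity to infinite order.

\subsection{Statement of the main results}

\begin{theo}\label{main}
Assume Hypothesis \ref{Hf}.
\begin{itemize}
\item[(i)] Under Hypothesis \ref{H+}, $\pp[X_n\to+\infty]>0$ if, and only if,
$\Sigma^+<\infty$.
\item[(ii)] Under Hypothesis \ref{H+-}, $\pp[X_n\to-\infty]>0$ if, and only if,
$\Sigma^-<\infty$. The walk is a.s. recurrent if $\Sigma^+=\Sigma^-=\infty$, and
a.s. transient otherwise.
\item[(iii)] If $w^+=w^-$, at most one of $\Sigma^+$ and $\Sigma^-$ is finite.
\end{itemize}
\end{theo}

The next two theorems decide the convergence of the series whenever no fixed point
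has slope one. Recall from \cite{HLS} that $\alpha_n$ converges a.s. to a random
fixed point $\alpha_\infty$ of $f$.

\begin{theo}\label{several}
Assume that $f$ has a fixed point other than $1/2$, and let
$\Lambda=\E[\log(\alpha_\infty/(1-\alpha_\infty))]$. Then $\Sigma(f,w)$ is finite if
$\Lambda>0$ and infinite if $\Lambda<0$. It is also infinite if $\Lambda=0$ and
$f'(p)\neq1$ at every fixed point $p$.
\end{theo}

\begin{theo}\label{half}
Assume that $1/2$ is the only fixed point of $f$ and that $a=f'(1/2)<1$. If $a\ge0$,
the limit
$$\kappa=\lim_{n\to\infty}n^{-a}\,\E[\delta_n]$$
exists in $[-\infty,\infty]$, and it is finite if $a>0$. Define
$$\gamma=\begin{cases}
\kappa&\text{if }a=0,\\
\pm\infty&\text{if }a>0\text{ and }\pm\kappa>0,\\[2pt]
-\dfrac{f''(1/2)}{4\min(a,1-a)}-(1-2a)_+\,d
&\text{if }a<0,\text{ or if }a>0\text{ and }\kappa=0.
\end{cases}$$
Then $\Sigma(f,w)<\infty$ if, and only if, either $\gamma>1-a$, or $a=\gamma=1/2$ and
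$d<0$.
\end{theo}

Exchanging the colors preserves $a$ and changes the signs of $\Lambda$, $\gamma$ and
$d$. Also, when $a=0$, the positive or the negative terms of $\delta_\infty$ have an
integrable sum \cite[Proposition 3.2]{RS}, so that $\kappa=\E[\delta_\infty]$. This
gives the following corollary, whose second part answers the question left open after
\cite[Theorem 2.2]{RS}.

\begin{cor}\label{corhalf}
Assume Hypothesis \ref{H+-}, that $1/2$ is the only fixed point of $f$, and that
$a=f'(1/2)<1$.
\begin{itemize}
\item Let $w^+=w^-$. If $|\gamma|>1-a$, or if $a=|\gamma|=1/2$ and $\gamma d<0$,
then a.s. $X_n$ tends to infinity with the sign of $\gamma$. In all other cases the
walk is a.s. recurrent.
\item Let $a=0$, and let $\delta^x_\infty$ be the total drift of the urn at $x$. The
walk is a.s. recurrent if, and only if, $\E[\delta^1_\infty]\le1$ and
$\E[\delta^{-1}_\infty]\ge-1$.
\end{itemize}
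\end{cor}

Below, $c$ and $C$ are positive constants which may change from line to line. A
sequence of numbers is \emph{negligible} if it is $O(n^{-q})$ for every $q$. A
sequence of events is negligible if their probabilities are.

\section{Preliminaries on urns}

\subsection{The urn observed at Blue draws}
For $v\ge0$ put
$$F(v)=f\left(\frac v{1+v}\right),\qquad g=\frac F{1-F},\qquad h(v)=g(v)-v.$$
The functions $F$ and $g$ and their first three derivatives are bounded. If
$x=v/(1+v)$, then
\begin{equation}\label{hf}
h(v)=\frac{f(x)-x}{(1-x)(1-f(x))}.
\end{equation}
So the zeros of $h$ are the points $v=p/(1-p)$ with $f(p)=p$, and there
$h'(v)=f'(p)-1$. They form a compact subset of $(0,\infty)$.

For $n\ge1$ let $V_n=(r+S_n)/(b+n)$ and $G_n=S_{n+1}-S_n$. Write $\pp_n$ and $\E_n$
for conditioning on $S_1,\dots,S_n$. Then
\begin{equation}\label{rec}
V_{n+1}-V_n=\frac{G_n-V_n}{b+n+1},\qquad
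\pp_n[G_n\ge j]=\prod_{i=0}^{j-1}F\left(V_n+\frac i{b+n}\right).
\end{equation}
For fixed $b$ this defines a Markov chain, which can be started from any $v\ge0$ at
any time. Choose $\eps_0>0$ with $\eps_0\le f\le1-\eps_0$. The conditional law of
$G_n$ lies stochastically between two fixed geometric laws. It gives to each
nonnegative integer a mass in $(0,1-\eps_0]$, so its variance is bounded below. The
product in \eqref{rec} equals
$$F^j+\frac{j(j-1)}{2n}F^{j-1}F'+O\big(j^4(1-\eps_0)^jn^{-2}\big),$$
with $F$ and $F'$ evaluated at $V_n$. Summing over $j$ and setting
$g_1=FF'/(1-F)^3$, we get, uniformly in $V_n$,
\begin{equation}\label{mom}
\begin{split}
\E_n[G_n]&=g(V_n)+g_1(V_n)/n+O(n^{-2}),\\
\E_n[G_n^2]&=g(V_n)+2g(V_n)^2+O(n^{-1}).
\end{split}
\end{equation}
The link with $\xi_n$ is the identity
\begin{equation}\label{WV}
e^{\xi_n}-1=\frac{(b+n)(V_n-1)-d}{n+1}.
\end{equation}

\begin{lem}\label{tails}
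There is $K$ such that $\pp[|\xi_n|>K\text{ or }V_n>K]\le Ce^{-cn}$. For every $A>0$
there are $C,c$ such that, for all $n$ and all events $E$,
$$\E\left[e^{A(1+y_n+|\xi_n|)|\xi_n|}1_E\right]\le Cn^C\pp[E]+Ce^{-cn}.$$
In particular $e^{|\xi_n|}$ and $V_n$ are bounded in every $L^p$.
\end{lem}
\begin{proof}
The variable $S_n$ lies stochastically between two sums of $n$ i.i.d. geometric
variables. Chernoff's bound gives the first claim, and $\pp[S_n>t]\le e^{-ct}$ for
$t\ge Cn$. On $\{|\xi_n|\le K\}$ the exponential in the second claim is at most
$Cn^C$. By the tail bound its second moment is at most $Ce^{Cy_n^2}$, and we apply
the Cauchy--Schwarz inequality on $\{|\xi_n|>K\}$. For the last claim take
$E=\{|\xi_n|>K\}$ and note that $V_n\le Ce^{\xi_n}$.
\end{proof}

\subsection{Comparison with a flow}
Let $\Phi_s$ be the flow of $v'=h(v)$ on $[0,\infty)$. For $t\ge0$ set
$$V(t)=V_{\lfloor e^t\rfloor},\qquad
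\Delta_t=\sup_{0\le s\le1}|V(t+s)-\Phi_s(V(t))|.$$
The next lemma is the usual pseudotrajectory estimate of stochastic approximation,
see \cite{B}.

\begin{lem}\label{flow}
Let $p\ge2$. If the chain is started from $V(t_0)=v$, then
$\|\Delta_t\|_p\le C_p(1+v)e^{-t/2}$ for $t\ge t_0$, with $C_p$ independent of $t_0$
and $v$. In particular, for the urn, $\|\Delta_t\|_p=O(e^{-t/2})$.
\end{lem}
\begin{proof}
Let $n=\lfloor e^t\rfloor$ and $m=\lfloor e^{t+s}\rfloor\le6n$. By \eqref{rec} and
\eqref{mom},
$$V_m-V_n=\sum_{j=n}^{m-1}\frac{h(V_j)}{b+j+1}
+\sum_{j=n}^{m-1}\frac{G_j-\E_j[G_j]}{b+j+1}+O(1/n).$$
By Burkholder's inequality, the maximum over $m\le 6n$ of the modulus of the second
sum has $L^p$ norm $O(n^{-1/2})$. Since $V_j\le6V_{6n}$ for $n\le j\le6n$, the first
sum differs from $\int_t^{t+s}h(V(u))\,du$ by at most $C(1+V_{6n})/n$. Moreover
$\|V_{6n}\|_p\le v+C_p$, because $V_{6n}$ is a weighted average of $v$ and of
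variables $G_j$. As $h$ is Lipschitz, Gronwall's lemma concludes.
\end{proof}

In dimension one this implies that the urn has bounded variation on the logarithmic
time scale, whatever the set of fixed points.

\begin{lem}\label{BV}
Let $D_i=\sup_{0\le s\le1}|V(i+s)-V(i)|$. Then $\sum_{i\ge0}\E[D_i]<\infty$. Hence
$V_n$ converges a.s. to a zero $V_\infty$ of $h$, and
$V_\infty=\alpha_\infty/(1-\alpha_\infty)$.
\end{lem}
\begin{proof}
The function $\Psi(v)=\int_0^v\operatorname{sign}h(u)\,du$ is $1$-Lipschitz. The sign
of $h$ is constant along each orbit, so for $0\le s\le1$,
$$|\Phi_s(v)-v|\le|\Phi_1(v)-v|=\Psi(\Phi_1(v))-\Psi(v).$$
Therefore $D_i\le\Psi(V(i+1))-\Psi(V(i))+2\Delta_i$. Summing and using Lemmas
\ref{tails} and \ref{flow} gives the first claim, and thus the convergence. As
$\Delta_i\to0$ a.s., the limit is fixed by $\Phi_1$, so it is a zero of $h$. Finally
$V_n/(1+V_n)$ is a subsequence of $(\alpha_k)$.
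\end{proof}

\subsection{Behavior near a fixed point}
The next two lemmas are quantitative relatives of results in \cite{HLS,P1,P2}.

\begin{lem}\label{barrier}
Let $\beta<1/2$, and let $(u_i)$ be a sequence in a compact subset of $(0,\infty)$
such that $\Phi_1(u_i)\ge u_{i+1}+e^{-\beta i}$ for large $i$. If $j$ is large and the
chain is started from $V(j)=v\ge u_j$, then
$$\pp[V(i)\ge u_i\text{ for all }i\ge j]\ge1-C(1+v)^2e^{-(1-2\beta)j}.$$
In particular, for the urn, with positive probability $V(i)\ge u_i$ for all large
$i$. The analogous statements with $V(i)\le u_i$ hold if
$\Phi_1(u_i)\le u_{i+1}-e^{-\beta i}$.
\end{lem}
\begin{proof}
As $\Phi_1$ is increasing, $V(i)\ge u_i$ and $\Delta_i\le e^{-\beta i}$ imply
$V(i+1)\ge u_{i+1}$. The bound follows from Lemma \ref{flow} and Chebyshev's
inequality. Since $S_n$ takes every nonnegative integer value with positive
probability, $\pp[u_j\le V(j)\le u_j+1]>0$ for large $j$. The other case is the same.
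\end{proof}

\begin{lem}\label{escape}
Let $h(v_*)=0$ and $h'(v_*)\ge0$. There is $\beta\in(0,1/2)$ such that, for any
starting point, $\pp[|V_n-v_*|\le n^{-\beta}]\le Cn^{-c}$.
\end{lem}
\begin{proof}
Put $z_n=\sqrt n(V_n-v_*)$ and $Q_n=n\E_n[(z_{n+1}-z_n)^2]$. By \eqref{rec} and
\eqref{mom} we have $c_1\le Q_n\le C(1+V_n)^2$ with $c_1>0$, and
\begin{align*}
\E_n[z_{n+1}-z_n]&=n^{-1}\big(z_n/2+\sqrt n\,h(V_n)\big)+O\big((1+V_n)n^{-3/2}\big),\\
\E_n[|z_{n+1}-z_n|^3]&\le C(1+V_n)^3n^{-3/2}.
\end{align*}
Choose $\eps>0$ such that $(v-v_*)h(v)\ge-(v-v_*)^2/4$ for $|v-v_*|\le\eps$. Let
$C_1$ be a bound for $Q_n$ on $\{|V_n-v_*|\le\eps\}$, and set
$\chi(z)=1/(16C_1+z^2)$. Then $\chi'=-2z\chi^2$ and $\chi''=-2\chi^2+8z^2\chi^3$, so
Taylor's formula gives
$$\E_n[\chi(z_{n+1})]=\chi(z_n)+B_n/n+O\big((1+V_n)^3n^{-3/2}\big),$$
where
$$B_n=\chi(z_n)^2\big(-z_n^2-2z_n\sqrt n\,h(V_n)-Q_n+4Q_nz_n^2\chi(z_n)\big).$$
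If $|V_n-v_*|\le\eps$, then $B_n\le-\chi(z_n)^2(z_n^2/4+c_1)\le-c\chi(z_n)$.
Otherwise $\chi(z_n)\le C/n$, and $|B_n|\le C(1+V_n)^2/n$ because $h$ is Lipschitz.
Thus, for some $c\in(0,1/2)$,
$$\E[\chi(z_{n+1})]\le(1-c/n)\E[\chi(z_n)]+Cn^{-3/2},$$
which implies $\E[\chi(z_n)]\le Cn^{-c}$. Markov's inequality gives
$\pp[|z_n|\le n^{c/4}]\le Cn^{-c/2}$, and we take $\beta=1/2-c/4$.
\end{proof}

When $h$ has finitely many zeros, fix $0<\beta<\beta'<1/2$ with $\beta$ as in Lemma
\ref{escape} for all zeros $v_*$ such that $h'(v_*)\ge0$. Let $A_j$ be the event
that, for all integers $i\ge j$ and all these zeros,
$$V(i)\le K,\qquad\Delta_i\le e^{-\beta'i},\qquad|V(i)-v_*|>e^{-\beta i}.$$
By Lemmas \ref{tails}, \ref{flow} and \ref{escape},
\begin{equation}\label{good}
\pp[A_j^c]\le Ce^{-cj}.
\end{equation}

\section{A zero-one law and a test for survival}

Let $S^x$ be the sequence $S$ of the urn at $x$. Under Hypothesis \ref{H+}, the
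relation $Z_x=S^x_{Z_{x-1}}$, $x\ge1$, defines a Markov chain absorbed at $0$. From
any $n\ge1$ it can jump to any state. Hence it is a.s. absorbed or tends to infinity,
and whether the latter has positive probability does not depend on $Z_0\ge1$. If it
has, we say that $Z$ \emph{survives}. Under Hypothesis \ref{H+-}, let $\check Z$ be
the chain associated in the same way with $(\check f,\check w^-)$.

The following proposition is known for cookie walks \cite{KZ,ABO}, and the zero-one
law it contains is \cite[Lemma 4.1]{RS}. We recall the arguments of \cite{KZ,ABO},
which apply to urns.

\begin{prop}\label{reduction}
Under Hypothesis \ref{H+}, $\pp[X_n\to+\infty]>0$ if, and only if, $Z$ survives.
Under Hypothesis \ref{H+-}, the walk is a.s. recurrent if neither $Z$ nor $\check Z$
survives, and a.s. transient otherwise. If $w^+=w^-$, they do not both survive.
\end{prop}
\begin{proof}
Each urn produces both colors infinitely often. So if a site is visited infinitely
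often then so are its neighbors, and a.s. the walk is recurrent or transient.

Suppose that $X_n\to+\infty$, and let $U_x\ge1$ be the number of jumps from $x\ge0$
to $x+1$. There are $U_{x-1}-1$ left jumps from $x\ge1$, so $U_x\le S^x_{U_{x-1}}$.
Since $S^x$ is nondecreasing, the chain started from $U_0$ is never absorbed. If $Z$
does not survive, a union over the values of $U_0$ gives $\pp[X_n\to+\infty]=0$.

For $x\ge1$ let $E_x$ be the event that a walk started at $x$, with unused urns,
never hits $x-1$. On $E_1^c$, let $U_0=1$ and let $U_x$ count the jumps from $x\ge1$
to $x+1$ before $0$ is hit. There are then $U_{x-1}$ left jumps from $x$, and the last
jump from $x$, if any, is to the left. So $U_x=S^x_{U_{x-1}}$, and the chain started
from $1$ is absorbed. Hence, if $Z$ survives, $\pp[E_1]>0$ and
$\pp[X_n\to+\infty]>0$. Moreover, by the ergodic theorem, a.s. some $E_x$ occurs.
This excludes recurrence, because the urns on $[x,\infty)$ are unused when $x$ is
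first reached. By symmetry, the first two claims follow.

Suppose that $w^+=w^-$ and that both chains survive. By L\'evy's zero-one law there
are $N,M\ge1$ such that $Z$ started from $N$, and $\check Z$ started from $M$, each
tend to infinity with probability greater than $1/2$. Let $\check S^x_m$ be the number
of Blue draws before the $m$th Red draw at $x$. For large $k$, both events
$$\{S^k\circ\dots\circ S^1(N)\ge M\}\quad\text{and}\quad
\{\check S^1\circ\dots\circ\check S^k(M)>N\}$$
have probability greater than $1/2$. But they are disjoint, since $S^x_n\ge m$ implies
$\check S^x_m\le n$.
\end{proof}

Theorem \ref{main} is therefore reduced to the following statement about a single pair
$(f,w)$, where $\Sigma=\Sigma(f,w)$:
\begin{equation}\label{goal}
Z\text{ survives}\quad\Longleftrightarrow\quad\Sigma<\infty.
\end{equation}

Note that $\xi_n$ is the jump of $\log(1+Z)$ from the point $y_n$. Let $(\rho_n)$ be a
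bounded positive sequence such that the events $\{|\xi_n|>\rho_n\}$ are negligible.
One may always take $\rho_n=K$. Put $J_n=[y_n-\rho_n,y_n+\rho_n]$.

\begin{lem}\label{lyap}
Let $\vartheta:[0,\infty)\to\R$ be measurable, with $|\vartheta(y)|\le C(1+y)$, and
let $I(\vartheta)=\int_0^\infty\exp(-\int_0^y\vartheta)\,dy$.
\begin{itemize}
\item[(i)] If $\vartheta\ge\theta_n$ on $J_n$ for large $n$ and $I(\vartheta)=\infty$,
then $Z$ does not survive.
\item[(ii)] If $\vartheta\le\theta_n$ on $J_n$ for large $n$ and $I(\vartheta)<\infty$,
then $Z$ survives.
\end{itemize}
\end{lem}
\begin{proof}
(i) Put $\tilde\vartheta(y)=\vartheta(y)+e^{-y}$ and
$\varphi(y)=\int_0^y\exp(-\int_0^t\tilde\vartheta)\,dt$, so that
$\varphi(\infty)=\infty$. For large $n$, $t_n=\inf_{J_n}\vartheta$ satisfies
$t_n\ge\theta_n$ and $|t_n|\le Cy_n$, and $\tilde\vartheta\ge t_n+c/n$ on $J_n$. On
$\{|\xi_n|\le\rho_n\}$, whatever the sign of $\xi_n$,
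\begin{align*}
\frac{\varphi(y_n+\xi_n)-\varphi(y_n)}{\varphi'(y_n)}
&=\int_0^{\xi_n}\exp\left(-\int_0^s\tilde\vartheta(y_n+u)\,du\right)ds\\
&\le\int_0^{\xi_n}e^{-(t_n+c/n)s}\,ds
\le\int_0^{\xi_n}e^{-t_ns}\,ds-n^{-C}\xi_n^2.
\end{align*}
By Lemma \ref{tails}, the event $\{|\xi_n|>\rho_n\}$ contributes a negligible amount
to the expectation of each of these terms. Also $\pp[S_n\ne n]\ge\eps_0$, so
$\E[\xi_n^2]\ge cn^{-2}$. Since $\psi_n(t_n)\le0$, there is $N$ such that
$\E[\varphi(y_n+\xi_n)]\le\varphi(y_n)$ for $n>N$. So $\varphi(\log(1+Z))$, stopped
when $Z\le N$, is a nonnegative supermartingale from any starting point. It cannot
tend to infinity, so by the Markov property $Z$ a.s. does not tend to infinity.

(ii) Use $\tilde\vartheta(y)=\vartheta(y)-e^{-y}$ and $t_n=\sup_{J_n}\vartheta$. The
same computation shows that $\varphi(\infty)-\varphi(\log(1+Z))$, stopped when
$Z\le N$, is a positive supermartingale. From $n>N$, the chain therefore enters
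$[0,N]$ with probability at most
$(\varphi(\infty)-\varphi(y_n))/(\varphi(\infty)-\varphi(y_N))<1$.
\end{proof}

\begin{prop}\label{test}
The equivalence \eqref{goal} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\liminf\theta_n>0$, in which case $\Sigma<\infty$; or
$\limsup\theta_n<0$, in which case $\Sigma=\infty$.
\item[(b)] $|\theta_n|\le Cy_n$ and $\int_0^\infty\omega(y)\,dy<\infty$, where
$$\omega(y)=\max\{|\theta_n-\theta_{\lfloor e^y\rfloor}|:\ n\ge1,\ y\in J_n\},
\qquad\max\emptyset=0.$$
\end{itemize}
\end{prop}
\begin{proof}
In case (a), apply Lemma \ref{lyap} with $\vartheta$ constant. In case (b), let
$\theta(y)=\theta_{\lfloor e^y\rfloor}$. Then
$\theta-\omega\le\theta_n\le\theta+\omega$ on $J_n$, and $I(\theta\pm\omega)$ is finite
exactly when $I(\theta)$ is. For $\log n\le y<\log(n+1)$ we have
$\int_0^y\theta=\sum_{k\le n}\theta_k/k+O(1)$. So $I(\theta)$ is finite exactly when
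$\Sigma$ is, and Lemma \ref{lyap} applies to $\theta\pm\omega$.
\end{proof}

\section{The case with a fixed point other than $1/2$}\label{secseveral}

In this section $h$ has a zero different from $1$. Put $\xi_\infty=\log V_\infty$, so
that $\Lambda=\E[\xi_\infty]$, and define $\psi_\infty$ from $\xi_\infty$ in the same
way as $\psi_n$ from $\xi_n$.

\begin{lem}\label{nondeg}
We have $\pp[\xi_\infty\ne0]>0$.
\end{lem}
\begin{proof}
Suppose that the largest zero $v_*$ of $h$ exceeds $1$. As $h<0$ on $(v_*,\infty)$, we
have $h'(v_*)\le0$. If $h'(v_*)<0$, Lemma \ref{barrier} applies to the constant
sequence $u_i=v_*-\eps>1$, for small $\eps$. If $h'(v_*)=0$, then $\Phi_1'(v_*)=1$, and
it applies to $u_i=v_*+e^{-i/4}$ with $\beta=1/3$. In both cases $\pp[V_\infty>1]>0$.
If the smallest zero is less than $1$, use barriers from above.
\end{proof}

\begin{proof}[Proof of \eqref{goal} in this case, and of Theorem \ref{several}]
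By \eqref{WV} and Lemmas \ref{tails} and \ref{BV}, $\psi_n\to\psi_\infty$ pointwise.
The limit is continuous, $\psi_\infty(0)=\Lambda$, and by Lemma \ref{nondeg} it is
strictly decreasing. If $\Lambda>0$, then $\psi_\infty(\eps)>0$ for some $\eps>0$, so
$\liminf\theta_n\ge\eps$. Likewise $\limsup\theta_n<0$ if $\Lambda<0$. In both cases
Proposition \ref{test}(a) applies.

\smallskip\noindent$\bullet$\quad Let now $\Lambda=0$. Then
$\theta_n\to\theta_\infty:=0$. By \eqref{psi'} and Lemmas \ref{tails} and
\ref{nondeg}, for large $n$,
\begin{equation}\label{slope}
c\le-\psi_n'\le C\quad\text{on }[-1,1].
\end{equation}
Let $n\le m\le\infty$ and $|\theta|\le1$. Separating the event that $|\xi_n|$ or
$|\xi_m|$ exceeds $K$, we get
$$|\psi_n(\theta)-\psi_m(\theta)|\le C\E|e^{\xi_n}-e^{\xi_m}|+Ce^{-cn}.$$
Take $\theta=\theta_m$. With \eqref{WV} and \eqref{slope} this gives, for large $n$,
\begin{equation}\label{lip}
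|\theta_n-\theta_m|\le C\E|V_n-V_m|+C/n.
\end{equation}
With $\rho_n=K$, it follows that for large $y$,
$$\omega(y)\le C\sum_{i:\,|i-y|\le K+2}\E[D_i]+Ce^{-y}.$$
This is integrable by Lemma \ref{BV}, so Proposition \ref{test}(b) gives \eqref{goal}.

\smallskip\noindent$\bullet$\quad Assume in addition that no fixed point has slope
one. We claim that $\E|V_n-V_\infty|\le Cn^{-c}$. By \eqref{lip} with $m=\infty$, this
implies that $\sum\theta_k/k$ converges, so that $\Sigma=\infty$.

The zeros of $h$ are simple, hence finite in number. The repelling ones cut
$[0,\infty)$ into intervals, each of which is preserved by $\Phi_1$ and contains one
attracting zero. Choose $\eps,c>0$ with the following properties. Within distance
$\eps$ of a zero, $\Phi_1$ multiplies the distance to this zero by at least $1+2c$ if
it is repelling, and by at most $1-c$ if it is attracting. Any other point is moved by
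at least $2c$ toward the attracting zero of its interval, without crossing it.

Work on $A_j$, with $j$ large. For $i\ge j$, the error $\Delta_i$ is at most
$e^{-(\beta'-\beta)j}$ times the distance from $V(i)$ to the repelling zeros. So all
these $V(i)$ lie in the same interval; let $v_*$ be its attracting zero. The distance
to the repelling zeros starts above $e^{-\beta j}$, and is multiplied by at least $1+c$
at each step until it exceeds $\eps$. After that, $V(i)$ comes within $\eps$ of $v_*$
in a bounded number of steps. This happens before time $Cj$, and from then on
$$|V(i+1)-v_*|\le(1-c)|V(i)-v_*|+e^{-\beta'i}.$$
Hence $V_\infty=v_*$, and there is $C'$ such that $|V(t)-V_\infty|\le Ce^{-ct}$ for all
real $t\ge C'j$. Take $j=\lfloor t/C'\rfloor$. The claim follows from \eqref{good} and
the Cauchy--Schwarz inequality on $A_j^c$.
\end{proof}

\section{The case where $1/2$ is the only fixed point}

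Here $1$ is the only zero of $h$. Write $x_n=V_n-1$ and $x(t)=V(t)-1$.

\subsection{Slope less than one}
Assume $a<1$, and put $\lambda=1-a$, $\nu=\min(\lambda,1/2)$ and $f''=f''(1/2)$. We
write $\tilde O(n^{-s})$ for a quantity which is $O(n^{-s+\eps})$ for every $\eps>0$,
and $R_n$ for any quantity which is $\tilde O(n^{-3\nu})$. A direct expansion gives
\begin{equation}\label{expand}
h(1+x)=-\lambda x+c_2x^2+O(|x|^3),\qquad c_2=\frac{f''}8-\frac{a\lambda}2,\qquad
g_1(1)=a.
\end{equation}

\begin{lem}\label{Lp}
For every $p\ge2$, $\|x_n\|_p=\tilde O(n^{-\nu})$.
\end{lem}
\begin{proof}
We have $xh(1+x)\le-cx^2$ for all $x\ge-1$, so $|\Phi_s(1+x)-1|\le e^{-cs}|x|$. By
Lemma \ref{flow}, there is $\eta>0$ such that $\|x(i)\|_p=O(e^{-\eta i})$ for all $p$.
We also have $|\Phi_1(1+x)-1|\le e^{-\lambda}|x|+Cx^2$, so
$$\|x(i+1)\|_p\le e^{-\lambda}\|x(i)\|_p+C\|x(i)\|_{2p}^2+C_pe^{-i/2}.$$
Thus if the rate $\eta$ is valid for all $p$, so is any rate less than
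$\min(\nu,2\eta)$. Iterating gives every rate less than $\nu$. Finally
$|x(t)|\le|x(\lfloor t\rfloor)|+\Delta_{\lfloor t\rfloor}$.
\end{proof}

Set $\mu_n=\E[x_n]$, $s_n=\E[x_n^2]$ and $\zeta_n=\mu_n+(c_2/\lambda)s_n$. The last
combination is chosen so that the equations for the first two moments decouple.

\begin{lem}\label{moments}
There are constants $L\in\R$ and $L'>0$ such that
$$\zeta_n=\begin{cases}
-\dfrac{f''}{4a\lambda n}+Ln^{-\lambda}+R_n&\text{if }a\ne0,\\[8pt]
\dfrac{f''\log n}{4n}+\dfrac Ln+R_n&\text{if }a=0,
\end{cases}$$
and
$$s_n=\begin{cases}
\dfrac{2+O(n^{-c})}{(1-2a)n}&\text{if }a<1/2,\\[8pt]
\dfrac{2\log n+O(1)}n&\text{if }a=1/2,\\[8pt]
(L'+O(n^{-c}))\,n^{-2\lambda}&\text{if }a>1/2.
\end{cases}$$
\end{lem}
\begin{proof}
By \eqref{mom} and \eqref{expand},
\begin{align*}
\E_n[G_n-V_n]&=-\lambda x_n+c_2x_n^2+a/n+O(|x_n|^3+|x_n|/n+n^{-2}),\\
\E_n[(G_n-V_n)^2]&=2+O(|x_n|+x_n^2+1/n).
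\end{align*}
Insert this in \eqref{rec}, and use Lemma \ref{Lp} and $1+\nu\ge3\nu$. We get
\begin{align*}
n(\mu_{n+1}-\mu_n)&=-\lambda\mu_n+c_2s_n+a/n+R_n,\\
n(s_{n+1}-s_n)&=-2\lambda s_n+2/n+R_n.
\end{align*}
Since $a+2c_2/\lambda=f''/(4\lambda)$, it follows that
$$n(\zeta_{n+1}-\zeta_n)=-\lambda\zeta_n+\frac{f''}{4\lambda n}+R_n.$$
Now if $n(u_{n+1}-u_n)=-\tau u_n+A/n+R_n$ with $\tau\ge\nu$, then for some constant $B$,
$$u_n=\frac A{(\tau-1)n}+Bn^{-\tau}+R_n,$$
where the first term is replaced by $A(\log n)/n$ if $\tau=1$. To see this, subtract
the first term from $u_n$, divide by $\prod_{\tau<j<n}(1-\tau/j)$, which is a constant
times $n^{-\tau}(1+O(1/n))$, and sum the increments.

It remains to show that $L'>0$ when $\lambda<1/2$. Take
$\lambda<\lambda'<\min(2\lambda,1/2)$ and $u_i=1+e^{-\lambda i}+e^{-\lambda'i}$. Then
$$\Phi_1(u_i)-u_{i+1}=(e^{-\lambda}-e^{-\lambda'})e^{-\lambda'i}+O(e^{-2\lambda i}).$$
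By Lemma \ref{barrier}, with positive probability $x(i)\ge e^{-\lambda i}$ for all
large $i$. Fatou's lemma gives $L'>0$.
\end{proof}

\begin{lem}\label{kappa}
If $0<a<1$, then $\kappa=2^{-a}L$. If $a=0$, then $\kappa=L-d$ when $f''=0$, and
$\kappa=\pm\infty$ when $\pm f''>0$.
\end{lem}
\begin{proof}
Let $T_n=n+S_n$ be the time of the $n$th Blue draw. By optional stopping,
$$\E[\delta_{T_n-1}]=\E[S_n-n]=(b+n)\mu_n-d.$$
Put $N_n=|S_n-n|=|T_n-2n|$, so that $\|N_n\|_p=\tilde O(n^{1-\nu})$. At any time $j$
between $T_n$ and $2n$, the two weights differ by at most $|d|+2N_n$, so
$|2\alpha_j-1|\le(|d|+2N_n)/n$. If $0<a<1$, then $\lambda<2\nu$, and
$$\E|\delta_{T_n-1}-\delta_{2n-1}|\le C\E[(1+N_n)^2]/n=\tilde O(n^{1-2\nu})=o(n^a).$$
In this case $n^\lambda\mu_n\to L$ by Lemma \ref{moments}. If $a=0$, then
$|2f(\alpha)-1|\le C(2\alpha-1)^2$, and the bound becomes $C\E[(1+N_n)^3]/n^2=o(1)$. In
this case $n\mu_n=(f''/4)(\log n-1)+L+o(1)$. Since
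$\E|\delta_{2n}-\delta_{2n-1}|\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $a<1$, and of Theorem \ref{half}]
Write $W=e^{\xi_n}$. Uniformly for $\theta$ in a compact set,
$$\int_0^{\xi_n}e^{-\theta s}\,ds
=(W-1)-\frac{1+\theta}2(W-1)^2+O\big(|W-1|^3e^{C|\xi_n|}\big).$$
By \eqref{WV} and Lemmas \ref{tails} and \ref{Lp},
$$\psi_n(\theta)=\mu_n-\frac dn-\frac{1+\theta}2s_n+R_n
=\frac{s_n}2\big(\tau_n-\theta+O(n^{-c})\big).$$
Here we used $s_n\ge cn^{-2\nu}$, and we have set
$$\tau_n=\frac{2(\mu_n-d/n)}{s_n}-1
=\frac{2(\zeta_n-d/n)}{s_n}-\frac{f''}{4\lambda}-\lambda.$$
So $\theta_n\to\pm\infty$ if $\tau_n\to\pm\infty$, and $\theta_n=\tau_n+O(n^{-c})$ if
$\tau_n$ is bounded. We now read off $\tau_n$ from Lemmas \ref{moments} and
\ref{kappa}.

\smallskip\noindent$\bullet$\quad If $a>0$ and $\kappa\ne0$, or if $a=0$ and
$f''\ne0$, then $\tau_n\to\gamma=\pm\infty$.

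\smallskip\noindent$\bullet$\quad If $a=0$ and $f''=0$, then
$\tau_n=L-d-1+O(n^{-c})=\gamma-\lambda+O(n^{-c})$.

\smallskip\noindent$\bullet$\quad If $a<0$, or if $0<a<1/2$ and $\kappa=0$, then up to
$O(n^{-c})$, $\tau_n$ equals
$$-(1-2a)\left(\frac{f''}{4a\lambda}+d\right)-\frac{f''}{4\lambda}-\lambda
=-\frac{f''}{4a}-(1-2a)d-\lambda=\gamma-\lambda.$$

\smallskip\noindent$\bullet$\quad If $a>1/2$ and $\kappa=0$, then
$\tau_n=-f''/(4\lambda)-\lambda+O(n^{-c})=\gamma-\lambda+O(n^{-c})$.

\smallskip\noindent$\bullet$\quad If $a=1/2$ and $\kappa=0$, then $\gamma=-f''/2$ and
$$\tau_n=\gamma-\lambda+\frac{2\gamma-d}{\log n}+O\left(\frac1{\log^2n}\right).$$

\smallskip
In all cases $\theta_n\to\gamma-\lambda$. If $\gamma\ne\lambda$, Proposition
\ref{test}(a) concludes. If $\gamma=\lambda$, then $\theta_n=A/y_n+O(y_n^{-2})$, with
$A=1-d$ if $a=1/2$ and $A=0$ otherwise. With $\rho_n=K$ we get $\omega(y)=O(y^{-2})$,
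so Proposition \ref{test}(b) gives \eqref{goal}. The general term of $\Sigma$ is then
of order $1/(n\log^An)$, so $\Sigma<\infty$ if, and only if, $A>1$.
\end{proof}

\subsection{Slope equal to one}
Assume now Hypothesis \ref{Hf} with $k\ge3$. By \eqref{hf},
$h(1+x)=-c_1x^k+O(|x|^{k+1})$ for some $c_1>0$. Put $m=k-1$, which is even, and
$\sigma(t)=(mc_1t)^{-1/m}$.

\begin{lem}\label{neutral}
There is $C$ such that $\pp[|x(t)|>C\sigma(t)]=O(e^{-qt})$ for every $q$. Moreover,
there are a random sign $\epsilon\in\{-1,1\}$ and $\eta\in(0,1/m]$ such that
$$\pp\big[|x(t)/\sigma(t)-\epsilon|>Ct^{-\eta}\big]\le Ct^{-\eta}.$$
\end{lem}
\begin{proof}
Along the flow, the derivative of $x^{-m}$ is $-mh(1+x)/x^k$. For $x\neq0$ in $[-1,K]$,
this is bounded below by a positive constant and equals $mc_1+O(|x|)$. Put
$q_i=x(i)^{-m}$. If $V(i)\le K$ and $\Delta_i/|x(i)|$ is small enough, it follows that
$x(i+1)$ has the sign of $x(i)$, and that
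\begin{equation}\label{q}
q_{i+1}=(q_i+b_i)\big(1+O(\Delta_i/|x(i)|)\big),\qquad
c\le b_i=mc_1+O(|x(i)|).
\end{equation}

With probability $1-O(e^{-qt})$ for every $q$, we have $V(i)\le K$ and
$\Delta_i\le e^{-t/8}$ for all integers $i\in[t/2,t]$. Consider such an $i$, on this
event and for large $t$. If $|x(i)|\ge\sigma(t)$, then \eqref{q} gives
$q_{i+1}\ge q_i+c/2$. Otherwise $|x(i+1)|\le2\sigma(t)$. Hence
$q_{\lfloor t\rfloor}\ge ct$, which proves the first claim.

On $A_j$ we have $\Delta_i/|x(i)|\le e^{-(\beta'-\beta)i}$ for $i\ge j$. So, for large
$j$, the sign of $x(i)$ is constant for $i\ge j$. By \eqref{good} this defines a.s. an
eventual sign $\epsilon$. On $A_j$, any product of the last factors in \eqref{q} lies in
$[1/2,2]$, and $q_j\le e^{\beta mj}$. Thus
$$c(i-j)\le q_i\le C(e^{\beta mj}+i),\qquad i\ge j.$$
Using these bounds for the error terms in \eqref{q} and summing, we obtain
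$$q_i=mc_1i+O(e^{\beta mj}+i^{1-1/m}).$$
Take $i=\lfloor t\rfloor$ and $j=\lfloor(\log t)/m\rfloor$, so that
$e^{\beta mj}\le t^{1/2}\le t^{1-1/m}$. Since $|x(t)-x(i)|\le C|x(i)|^k+\Delta_i$, we
get $x(t)=\epsilon\sigma(t)(1+O(t^{-1/m}))$ on $A_j$. The second claim follows from
\eqref{good}.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $k\ge3$]
Write $y=y_n$ and $\sigma=\sigma(y_n)$. Outside a negligible event, $|x_n|\le C\sigma$
and $\xi_n=\log V_n+O(1/n)=x_n+O(\sigma^2)$. So we may take $\rho_n=C\sigma$. By Lemma
\ref{tails}, negligible events make negligible contributions to the expectations
below. Lemma \ref{neutral} gives $\E[\xi_n^2]\sim\sigma^2$ and
$$\E[\xi_n]=\sigma\big(\E[\epsilon]+O(y^{-\eta})\big),\qquad
\E[x_n^k]=\sigma^k\big(\E[\epsilon]+O(y^{-\eta})\big).$$
If $\E[\epsilon]\ne0$, then $\psi_n(\theta)\sim\sigma\E[\epsilon]$ for each fixed
$\theta$. So $\theta_n$ tends to infinity with the sign of $\E[\epsilon]$, and
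Proposition \ref{test}(a) applies.

Suppose that $\E[\epsilon]=0$. By \eqref{psi'}, $-\psi_n'\ge c\sigma^2$ on
$[-1/\sigma,1/\sigma]$. As $\psi_n(0)=O(\sigma y^{-\eta})$, we get
$|\theta_n|\le Cy^{-\eta}/\sigma\le Cy$. Let $n'\ge n$ be such that
$s=\log(n'/n)\le C\sigma$. By Lemma \ref{flow}, outside a negligible event and uniformly
in $n'$,
$$\xi_{n'}-\xi_n=\log\frac{\Phi_s(V_n)}{V_n}+O(n^{-1/4})
=-c_1sx_n^k+O(\sigma^{k+2}).$$
Outside the same event, $e^{-\theta_{n'}u}=1+O(y^{-\eta})$ for $u$ between $\xi_n$ and
$\xi_{n'}$. Since $\psi_{n'}(\theta_{n'})=0$ and $\sigma=O(y^{-\eta})$,
$$-\psi_n(\theta_{n'})=\E\left[\int_{\xi_n}^{\xi_{n'}}e^{-\theta_{n'}u}\,du\right]
=-c_1s\,\E[x_n^k]+O(\sigma^{k+1}y^{-\eta})=O(\sigma^{k+1}y^{-\eta}).$$
Dividing by $c\sigma^2$, and using $\sigma^{k-1}=O(1/y)$, gives
$|\theta_n-\theta_{n'}|\le Cy^{-1-\eta}$. Thus $\omega$ is integrable, and Proposition
\ref{test}(b) applies.
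\end{proof}

We have now proved \eqref{goal} in all cases allowed by Hypothesis \ref{Hf}. With
Proposition \ref{reduction}, this completes the proof of Theorem \ref{main}.

\section{Some examples}

In this section all urns have the same initial state $w$.

Consider first $f(x)=1/2+a(x-1/2)$ with $|a|<1$. The expected difference between the two
weights satisfies a linear recursion, which gives
$$d+\E[\delta_n]=d\prod_{j=0}^n\left(1+\frac a{l_0+j}\right).$$
So, for $a>0$, $\kappa$ is a positive multiple of $d$. Corollary \ref{corhalf} yields
the whole phase diagram.
\begin{itemize}
\item If $a>0$, the walk is recurrent only when $d=0$. Otherwise it escapes in the
direction favored by the initial weights.
\item If $a=0$, it is the simple random walk.
\item If $a<0$, it is recurrent if, and only if, $|d|\le(1-a)/(1-2a)$. Otherwise it
escapes in the direction opposite to the one favored by the initial weights.
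\end{itemize}

Our second example shows that the condition on slopes in Theorem \ref{several} cannot
be removed. The limiting environment is symmetric and nondegenerate, so the random walk
in this environment is recurrent by \cite{So}.

\begin{prop}
Let $f(x)=x+(1/4-x)(x-3/4)^4$. There is an initial state $w$ for which $\alpha_\infty$
is uniform on $\{1/4,3/4\}$ and $X_n\to+\infty$ a.s.
\end{prop}
\begin{proof}
The function $f$ maps $[0,1]$ into $(0,1)$. The function $h$ has a simple zero at $1/3$
and a zero of order four at $3$, and $h\le0$ on $[1/3,\infty)$. Thus
$\Phi_1(v)\le\max(v,1/3)$, and
\begin{equation}\label{down}
V_\infty\le\max(V(t),1/3)+\sum_{i\ge0}\Delta_{t+i}.
\end{equation}

We first choose $w$. Fix $b=1$, and let $\pi_j(v)$ be the probability that
$V_\infty=3$ when the chain is started from $V(j)=v$. Let $O_i=(3+e^{-\beta i},4)$, with
$\beta$ as in the definition of the events $A_j$. Lemma \ref{barrier}, applied from
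below with $u_i=3+e^{-\beta i}$ and from above with $u_i=1$, gives
\begin{equation}\label{traps}
\inf_{O_i}\pi_i\to1\quad\text{and}\quad\sup_{(0,1)}\pi_i\to0\qquad
\text{as }i\to\infty.
\end{equation}
Fix $j$ such that $\pi_j$ takes values on both sides of $1/2$. Start from $V(j)=v$. By
\eqref{good} and \eqref{down}, a.s. for large $i$ we have $V(i)\in O_i$ if
$V_\infty=3$, and $V(i)\in(0,1)$ otherwise. For fixed $i$ the law of $V(i)$ is weakly
continuous in $v$, by \eqref{rec}. So the probabilities of the open sets $O_i$ and
$(0,1)$ are lower semicontinuous in $v$. By \eqref{traps} and the Markov property, both
$\pi_j$ and $1-\pi_j$ are then lower semicontinuous. Hence $\pi_j$ is continuous, and
$\pi_j(v)=1/2$ for some $v$. Let $w$ be the state with Blue weight
$1+\lfloor e^j\rfloor$ and Red weight $v(1+\lfloor e^j\rfloor)$. For this urn
$\alpha_\infty$ is uniform on $\{1/4,3/4\}$, so $\Lambda=0$.

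We now bound $\E[\xi_n]=\E[\xi_n-\xi_\infty]$ from below for this urn. Since
$(1/3-\Phi_1(v))_+\le(1-c)(1/3-v)_+$, Lemma \ref{flow} gives
$\E[(1/3-V(t))_+]\le Ce^{-ct}$. With \eqref{down}, \eqref{WV} and Lemma \ref{tails},
this shows that $\E[(\xi_\infty-\xi_n)_+]\le Cn^{-c}$. On the other hand, for small
$\eps>0$ the sequence $u_i=3+\eps i^{-1/3}$ satisfies
$\Phi_1(u_i)-u_{i+1}\ge ci^{-4/3}$. By Lemmas \ref{barrier} and \ref{flow}, with positive
probability $V_\infty=3$ and $V(t)\ge3+ct^{-1/3}$ for all large $t$. Therefore
$\psi_n(0)=\E[\xi_n]\ge c(\log n)^{-1/3}$ for large $n$. By \eqref{slope},
$\theta_n\ge c(\log n)^{-1/3}$ for large $n$, so
$$\Sigma\le C\sum_{n\ge1}\frac1n\exp\big(-c(\log n)^{2/3}\big)<\infty.$$
Theorem \ref{main} shows that $X_n\to+\infty$ a.s.
\end{proof}

\end{document}
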